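# Prescribing the long-time dynamics of the convective Cahn–Hilliard system by steady stirring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cahn–Hilliard system for a critical binary mixture that is transported by a time-independent incompressible flow in a bounded domain of dimension two or three. The potential is quartic or logarithmic. We show that, for a small interface parameter, the velocity alone can prescribe the long-time behavior of all solutions. Given any odd vector field on a sphere of any dimension, we construct a smooth and compactly supported velocity under which every finite-energy solution tends either to the unstable homogeneous state or to an invariant sphere. Up to a constant time factor, the dynamics on this sphere is arbitrarily $C^1$-close to the given one. In particular, under suitable steady stirring an open and dense set of strong solutions is attracted by a pair of Anosov flows.

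## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain, and let $\partial_\nu$ be the outward normal derivative. We are concerned with the system

$$\partial_t\rho+u\cdot\nabla\rho=\Delta\mu,\qquad \mu=-\varepsilon^2\Delta\rho+f'(\rho)\qquad\text{in }\Omega\times(0,\infty),\tag{1.1}$$

$$\partial_\nu\rho=\partial_\nu\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad \rho(0)=\rho_0,\tag{1.2}$$

and with the following question.

**(P)** Which long-time dynamics can (1.1)–(1.2) have when $u=u(x)$ is a smooth, time-independent, divergence-free field that vanishes near $\partial\Omega$?

The system describes phase separation in a stirred mixture. Here $\rho$ is the order parameter, $\mu$ the chemical potential, and $\varepsilon$ the interface parameter. The mean value of $\rho$ is conserved. We treat the critical mixture, for which it is zero. The potential $f$ is one of

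$$f_{\rm reg}(r)=\tfrac14(r^2-1)^2,\qquad f_{\log}(r)=c_1\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)-c_2r^2,\tag{1.3}$$

where $0<c_1<c_2$.

For $u=0$, every solution converges to an equilibrium [2, 24]. Convergence has also been shown for decaying velocities in a bulk-surface model [16], and stabilization for a one-dimensional advective model [19]. Sufficiently mixing flows drive solutions to the homogeneous state [9], and shear flows make well-prepared solutions asymptotically one-dimensional [10]. Persistent nonequilibrium states were observed numerically under time-dependent chaotic stirring [4, 21]. We know of no earlier proof that a steady velocity can produce a chaotic attractor.

The realization of vector fields in parabolic equations goes back to Poláčik [22]; see also [7, 23]. In those scalar second-order equations the nonlinearity is among the data that can be chosen, and the realized dynamics is typically unstable [14]. Vakulenko obtained attracting realizations for reaction-diffusion systems with adjustable coefficients [26] and for the Boussinesq system with adjustable sources [27]. We adopt the general scheme of these works: a degenerate linearization, followed by a slow–fast reduction.

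In (P), the domain, the nonlinearity and the coefficients are fixed, and there is no source. The only free datum enters through a skew-symmetric operator. Nevertheless, we show in Theorem 6.1 that for small $\varepsilon$ every odd vector field on a sphere can be approximately realized. The result is global, since it describes all finite-energy solutions. Corollary 6.5 extends it to flows on arbitrary closed manifolds.

Two constructions make this possible. Rapidly oscillating steady flows create an eddy diffusivity, as they do for second-order equations [17], and we identify it with oscillating test functions [20]. We then choose this diffusivity so that the effective linearization is nonnegative and has a kernel of any prescribed dimension, on which it can be perturbed arbitrarily. This is a stable multiplicity in the sense of Colin de Verdière [6]. We obtain it from small inclusions resembling those of Eshelby [8].

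Section 2 contains the assumptions and the quoted results. The effective operator is built in Section 3 and the velocity in Section 4. Section 5 provides estimates for all solutions, and Section 6 answers (P).

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $q(w)=q(w,w)$ for a bilinear form $q$. Integrals without a domain are taken over $\Omega$. The letters $C,c$ denote positive constants that may change from line to line.

## 2. General assumptions and known results

We assume the following throughout.

**(A1)** The potential $f$ is $f_{\rm reg}$ or $f_{\log}$.

**(A2)** The velocity $u\in C_c^\infty(\Omega)^d$ is divergence free.

**(A3)** $\rho_0\in H^1(\Omega)$, $f(\rho_0)\in L^1(\Omega)$, and $\int\rho_0=0$.

We set

$$H=\Big\{v\in L^2(\Omega):\int v=0\Big\},\qquad V=\{v\in H^2(\Omega)\cap H:\partial_\nu v=0\},\qquad \|v\|_V=\|\Delta v\|.$$

The space $V$ is compactly embedded in $C(\overline\Omega)$ and in $H^1(\Omega)$. We put $\mathcal O=V$ for $f_{\rm reg}$ and $\mathcal O=\{v\in V:\|v\|_\infty<1\}$ for $f_{\log}$.

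The next result is proved in [1] for $f_{\log}$. For $f_{\rm reg}$ it follows from the usual Galerkin argument.

**Theorem 2.1.** *Under (A1)–(A3), the system (1.1)–(1.2) has a unique weak solution such that, for every $T>0$,*

$$\rho\in L^\infty(0,T;H^1)\cap L^2(0,T;V)\cap H^1(0,T;(H^1)^*),\quad f'(\rho)\in L^2(0,T;L^2),\quad \mu\in L^2(0,T;H^1).$$

It is convenient to put $w(t)=\rho(t/\varepsilon^2)$ and

$$b=\frac u{\varepsilon^2},\qquad \lambda=-\frac{f''(0)}{\varepsilon^2}>0,\qquad g(r)=\frac{f'(r)-f''(0)r}{\varepsilon^2}.$$

The function $g$ is odd, and for some $g_3>0$ we have

$$g(r)=g_3r^3+O(r^5),\qquad g'(r)\ge3g_3r^2.\tag{2.1}$$

The system becomes

$$w'+L_bw=\Delta g(w),\tag{2.2}$$

where $L_b$ is the operator in $H$ associated with the form

$$a_b(w,v)=\int\big(\Delta w\,\Delta v-\lambda\nabla w\cdot\nabla v+(b\cdot\nabla w)v\big),\qquad w,v\in V.$$

The map $w\mapsto\Delta g(w)$ is smooth from $\mathcal O$ to $H$. Hence (2.2) generates a smooth local semiflow on $\mathcal O$ [12]. We call its orbits *strong solutions*. They coincide with the weak ones as long as they exist.

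Let $\mathcal R\subset\mathcal O$ be the set of data whose strong solution is global. For $f_{\rm reg}$ we have $\mathcal R=V$. This follows from Gronwall's lemma, Theorem 2.1, and the inequalities $\|\Delta w^3\|\le C\|w\|_\infty^2\|w\|_V$ and $\|w\|_\infty^2\le C\|w\|_{H^1}\|w\|_V$.

We also need the persistence theorem for invariant manifolds [11, 13]. A compact invariant manifold is *normally attracting* if the linearized flow contracts normal directions exponentially, and at a faster rate than tangent ones.

**Theorem 2.2.** *Let $\Sigma$ be a smooth closed manifold that is invariant and normally attracting for a finite-dimensional $C^1$ vector field $Y_0$. Then $\Sigma$ has a neighborhood $U$ with the following properties. Every $Y$ that is $C^1$-close to $Y_0$ has an invariant manifold $\Sigma_Y\subset U$, which is a $C^1$ graph over $\Sigma$ and depends continuously on $Y$ in $C^1$. It contains every invariant subset of $U$. For each orbit $y$ starting in $U$ there is an orbit $\bar y$ in $\Sigma_Y$ with*

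$$|y(t)-\bar y(t)|\le Ce^{-ct}\operatorname{dist}(y(0),\Sigma_Y)\qquad (t\ge0).$$

*If $Y_0$ is smooth and vanishes on $\Sigma$, then for smooth families of such fields $Y$ the graph is jointly $C^3$ in the base point and the parameters.*

## 3. A quadratic form with a large kernel

Fix $N\ge1$, distinct points $x_0,\dots,x_N\in\Omega$, and an open ball $O\Subset\Omega\setminus\{x_0,\dots,x_N\}$. For $1\le j\le N$, let $h_j\in H$ solve the homogeneous Neumann problem in which $-\Delta h_j$ is the unit mass at $x_j$ minus the unit mass at $x_0$. For $\xi\in\mathbb R^N$ we put $\xi_0=-\sum_{j=1}^N\xi_j$ and define

$$G^0_{ij}=\int h_ih_j,\qquad Q^0_i(\xi)=\xi_i^3-\xi_0^3\qquad(1\le i,j\le N).$$

The matrix $G^0$ is positive definite.

**Lemma 3.1.** *The $N^2$ matrix fields $\nabla h_i\otimes\nabla h_j$ are linearly independent on $O$.*

*Proof.* Let $\sum c_{ij}\nabla h_i\otimes\nabla h_j=0$ on $O$. By analyticity, this holds in $\Omega\setminus\{x_0,\dots,x_N\}$.

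If $d=2$, the holomorphic functions $H_j=\partial_zh_j$ are linearly independent because of their poles, and $\sum c_{ij}H_i\overline{H_j}=0$. Polarization gives $\sum c_{ij}H_i(z)\overline{H_j(z')}=0$ for $z,z'\in O$. Thus all $c_{ij}$ vanish.

If $d=3$, fix $i$ and put $y=x-x_i$. Near $x_i$, the field $\nabla h_i+y/(4\pi|y|^3)$ and the fields $\nabla h_j$, $j\ne i$, are analytic. The only term of order $|y|^{-4}$ is the one with $c_{ii}$, so $c_{ii}=0$. With $p=\sum_{j}c_{ij}\nabla h_j$ and $p'=\sum_jc_{ji}\nabla h_j$, we obtain

$$y\otimes p+p'\otimes y=|y|^3R(y),$$

where $p,p',R$ are analytic near $y=0$. A comparison of the parities of the lowest-order terms shows that $R=0$. Applying the matrix on the left to vectors orthogonal to $y$, we see that $p$ is parallel to $y$. The harmonic function $\sum_jc_{ij}h_j$ is therefore radial near $x_i$, hence constant. Its poles then give $c_{ij}=0$ for all $j$. □

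For given $\varphi_1,\dots,\varphi_N\in V$ we write

$$\Phi\xi=\sum_j\xi_j\varphi_j,\qquad G_{ij}=\int\varphi_i\varphi_j,\qquad Q_i(\xi)=-\int(\Phi\xi)^3\Delta\varphi_i .$$

Cubic maps are compared through their coefficients.

**Theorem 3.2.** *For every $\sigma_1>0$ there is $\lambda_0$ with the following property. For every $\lambda\ge\lambda_0$ there are $\zeta\in C_c^\infty(\Omega;[0,1])$ and a symmetric $A\in C_c^\infty(\Omega)^{d\times d}$, with $\zeta=1$ on $O\cup\operatorname{supp}A$ and $|A_{ij}|\le\lambda/(8d)$, such that the form*

$$q(w,v)=\int\big(\Delta w\,\Delta v+A\nabla w\cdot\nabla v-\lambda(1-\zeta^2)\nabla w\cdot\nabla v\big)$$

*is nonnegative on $V$. Its kernel has a basis $\varphi_1,\dots,\varphi_N$ such that:*

*(i) $|G-G^0|\le\sigma_1$ and $|c_*^{-1}Q-Q^0|\le\sigma_1$ for some $c_*>0$;*

*(ii) every $N\times N$ matrix equals $\big(\int B\nabla\varphi_j\cdot\nabla\varphi_i\big)_{ij}$ for some $B\in C_c^\infty(O)^{d\times d}$.*

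*Proof.* We use a small radius $r$. In this proof, the constants depend neither on $r$ nor on $\lambda$.

**The inclusions.** For $0\le j\le N$, let $D_j$ be the ball of radius $r$ about $x_j$, and put $\chi_j=\mathbf 1_{D_j}/|D_j|$. Choose $\Psi\in C_c^\infty(\Omega;[0,1])$ that equals $1$ on each $D_j$, is radially nonincreasing near each $x_j$, and vanishes outside the concentric balls of radius $r+r^{d+2}$. Set

$$A_r=\tfrac d{d-1}(\Delta\Psi\,I-\nabla^2\Psi).$$

Two integrations by parts give $\int(\Delta\Psi\,I-\nabla^2\Psi)\nabla w\cdot\nabla w=\int\Psi(|\nabla^2w|^2-|\Delta w|^2)$. If $\nabla^2_\circ w$ is the trace-free part of the Hessian, it follows that

$$q_r(w):=\int\big(|\Delta w|^2+A_r\nabla w\cdot\nabla w\big)=\int\Big((1-\Psi)|\Delta w|^2+\tfrac d{d-1}\Psi|\nabla_\circ^2w|^2\Big)\ge0.\tag{3.1}$$

Let $h_j^r\in V$ solve $-\Delta h_j^r=\chi_j-\chi_0$. Up to a harmonic function with uniform interior bounds, $h_j^r$ is the difference of the Newtonian potentials of $\chi_j$ and $\chi_0$. Moreover, $\nabla h_j^r=\nabla h_j$ outside $D_j\cup D_0$.

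The potential of $\chi_j$ has zero trace-free Hessian in $D_j$. In the transition layers of $\Psi$, whose volume is $O(r^{2d+1})$, its Hessian is $O(r^{-d})$. Thus (3.1) gives

$$q_r(h_j^r)\le Cr.\tag{3.2}$$

**Coercivity.** For $w\in V$, put

$$\xi_j(w)=-\int_{D_j}\Delta w,\qquad w^\perp=\Delta w+\sum_{j=0}^N\xi_j(w)\chi_j,\qquad V_1=\{w:\xi_1(w)=\dots=\xi_N(w)=0\}.$$

Then $V=\operatorname{span}\{h_j^r\}\oplus V_1$. Since $\int\Delta v=0$, we have $|\xi_0(v)|\le C\|v^\perp\|$ for $v\in V_1$. We claim that

$$\|v^\perp\|^2\le Cq_r(v)\qquad\text{for }v\in V_1.\tag{3.3}$$

The form $q_r$ is the average over $t\in(0,1)$ of the forms $q^t$ obtained by replacing $\Psi$ with $\mathbf 1_{\{\Psi>t\}}$ in the last integral of (3.1). Define $\chi_j^t$, $\xi_j^t$ and $v^{\perp,t}$ using the balls that make up $\{\Psi>t\}$.

On a ball, the inequality of Nečas [5] bounds the $L^2$ distance of a function from its mean by the $H^{-1}$ norm of its gradient, with a scale-invariant constant. As $\nabla\Delta v=\frac d{d-1}\operatorname{div}\nabla^2_\circ v$, we get $\|v^{\perp,t}\|^2\le Cq^t(v)$. Inserting $\Delta v=v^{\perp,t}-\sum\xi_j^t\chi_j^t$ into the definitions of $v^\perp$ and $\xi_j$, we also find

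$$\|v^\perp\|\le\|v^{\perp,t}\|+Cr^{1/2}\sum_j|\xi_j^t|,\qquad |\xi_j^t|\le2|\xi_j|+C\|v^{\perp,t}\|.$$

For $v\in V_1$ and small $r$, this gives $\|v^\perp\|^2\le Cq^t(v)$. Averaging proves (3.3).

Let $\ell_r=1/r$ if $d=3$ and $\ell_r=\ln(1/r)$ if $d=2$. Every $v\in V_1$ is the sum of $\xi_0(v)$ times the Neumann potential of $\chi_0-1/|\Omega|$ and a function whose $V$-norm is at most $C\|v^\perp\|$. Hence

$$\|v\|+\|\nabla v\|_{L^2(O)}+\ell_r^{-1}\|v\|_\infty+\|\Delta v\|_{L^1}\le Cq_r(v)^{1/2}\qquad\text{for }v\in V_1.\tag{3.4}$$

**Creating an exact kernel.** By Lemma 3.1, there is a linear map $s\mapsto B_s$ from $\mathbb R^{N\times N}$ to $C_c^\infty(O)^{d\times d}$ with $\int B_s\nabla h_j\cdot\nabla h_i=s_{ij}$. After symmetrization, we may assume that $B_{s^T}=B_s^T$.

We consider symmetric $s$ with $|s|\le r^{1/2}$. Choose $\lambda_0=\lambda_0(r)$ so that the entries of $A_r+B_s$ are bounded by $\lambda_0/(8d)$. Given $\lambda\ge\lambda_0$, choose $\zeta$ equal to $1$ on so large a compact set that

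$$\lambda\int(1-\zeta^2)|\nabla w|^2\le r\Big(\|w^\perp\|^2+\sum_{j=1}^N\xi_j(w)^2\Big)\qquad\text{for all }w\in V.$$

This is possible because, for fixed $r$, the bracket is the square of an equivalent norm on $V$, and $V\subset W^{1,4}(\Omega)$.

Let $q_{(s)}$ be the form of the statement with $A=A_r+B_s$. For small $r$, (3.2)–(3.4) and the Cauchy–Schwarz inequality for $q_r$ give

$$q_{(s)}(v)\ge\tfrac12q_r(v),\qquad |q_{(s)}(h_j^r,v)|\le Cr^{1/2}q_r(v)^{1/2}\qquad\text{for }v\in V_1 .$$

By the Lax–Milgram lemma, there is a unique $v_j\in V_1$ such that $\varphi_j=h_j^r+v_j$ is $q_{(s)}$-orthogonal to $V_1$. It satisfies $q_r(v_j)\le Cr$. The symmetric matrix $S(s)=(q_{(s)}(\varphi_j,\varphi_i))_{ij}$ is continuous in $s$ and equals $s+O(r)$.

Thus $s\mapsto s-S(s)$ maps the ball $|s|\le r^{1/2}$ into itself. Brouwer's theorem provides an $s$ with $S(s)=0$. For this $s$ we have $q(\Phi\xi+v)=q(v)\ge\frac12q_r(v)$ for $v\in V_1$. So $q$ is nonnegative, and its kernel is spanned by the $\varphi_j$.

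**Conclusion.** By (3.4), $\varphi_j\to h_j$ in $L^2(\Omega)\cap H^1(O)$ as $r\to0$, uniformly in $\lambda\ge\lambda_0(r)$. This gives $G\to G^0$. It also gives (ii), since the linear map $s\mapsto(\int B_s\nabla\varphi_j\cdot\nabla\varphi_i)_{ij}$ tends to the identity.

Again by (3.4), replacing each $\varphi_j$ with $h_j^r$ changes the coefficients of $Q$ by $O(r^{1/2}\ell_r^3)$. On $D_i$, for $0\le i\le N$, the function $\sum_j\xi_jh_j^r$ equals $\xi_i$ times the potential of $\chi_i$, up to $O(|\xi|)$. That potential is comparable to $\ell_r$ on $D_i$. Let $c_*$ be the mean of its cube over $D_i$. Then $c_*$ is comparable to $\ell_r^3$, and $Q=c_*Q^0+o(\ell_r^3)$. This proves (i) for small $r$. □

## 4. Construction of the velocity

We fix $\lambda,\zeta,A,\varphi_j$ as in Theorem 3.2, together with an arbitrary real $N\times N$ matrix $M$. By part (ii), we can choose $B\in C_c^\infty(O)^{d\times d}$ with

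$$\int B\nabla\varphi_j\cdot\nabla\varphi_i=-(GM)_{ij}.\tag{4.1}$$

Let $\delta\ge0$ be so small that $\delta\|B\|_{C^1}\le1$ and $\delta|B_{ij}|\le\lambda/(8d)$. From now on, the smallness required of $\delta$ may depend on $M$. The constants in Sections 4 and 5 do not depend on $M$ or $\delta$.

Let $\mathbf i_j$ be the coordinate vectors. A symmetric matrix $D$ is the combination of the matrices $\mathbf i_j^{\otimes2}$ and $(\mathbf i_j\pm\mathbf i_k)^{\otimes2}$, $j<k$, with the coefficients $D_{jj}-\frac{(d-1)\lambda}{2d}$ and $\frac\lambda{4d}\pm\frac12D_{jk}$. These are positive if the entries of $D-\lambda I$ are bounded by $\lambda/(4d)$. Hence there are fixed unit vectors $e_l$ and functions $a_l\in C_c^\infty(\Omega)$, $1\le l\le d^2$, depending smoothly on $\delta$, such that

$$\tfrac12\sum_la_l^2\,e_l\otimes e_l=\zeta^2\big(\lambda I+A+\delta B^{\rm sym}\big).\tag{4.2}$$

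Choose unit vectors $e_l'\perp e_l$. For $\eta\in(0,1)$, put $k_l=l/\eta$, $\theta_l=k_l\,e_l'\cdot x$ and $\psi_l=k_la_l\sin\theta_l$. We define

$$b=\delta b^0+\sum_lb^l,\qquad b^l=(\partial_{e_l'}\psi_l)\,e_l-(\partial_{e_l}\psi_l)\,e_l',\qquad b^0_j=-\sum_i\partial_iB^{\rm skew}_{ij}.\tag{4.3}$$

This field is smooth, compactly supported and divergence free. We have $\int(b^0\cdot\nabla w)v=\int B^{\rm skew}\nabla w\cdot\nabla v$. Moreover, $b^l=k_l^2a_l\cos\theta_l\,e_l+O(1/\eta)$. Since the frequencies have different lengths, it follows that

$$k_l^{-2}\,b\cos\theta_l\ \rightharpoonup\ \tfrac12a_le_l\qquad\text{weakly star in }L^\infty\text{ as }\eta\to0.\tag{4.4}$$

Writing $\psi_l=-a_l\partial_{e_l'}\cos\theta_l$ and integrating by parts twice, we obtain

$$\int(b^l\cdot\nabla w)v=\int\cos\theta_l\;\partial_{e_l'}\Big(a_l\big(\partial_{e_l'}w\,\partial_{e_l}v-\partial_{e_l}w\,\partial_{e_l'}v\big)\Big).\tag{4.5}$$

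Therefore, with $\Lambda=1+\lambda^2/2$ and uniformly in $\eta$,

$$|a_b(w,v)|\le C\|w\|_V\|v\|_V,\qquad a_b(w,w)+\Lambda\|w\|^2\ge\tfrac12\|w\|_V^2.\tag{4.6}$$

Let $L^\delta$ be the operator of the form $q(w,v)+\delta\int B\nabla w\cdot\nabla v$.

**Lemma 4.1.** *For fixed $\delta$, we have $(L_b+\Lambda)^{-1}\to(L^\delta+\Lambda)^{-1}$ in $\mathcal L(H)$ as $\eta\to0$.*

*Proof.* Let $(L_b+\Lambda)w_\eta=F_\eta$, with $F_\eta\rightharpoonup F$ in $H$. By (4.6), along a subsequence we have $w_\eta\to w$ weakly in $V$ and strongly in $H^1$. We may also assume that $\Delta w_\eta\cos\theta_l\rightharpoonup m_l$ in $L^2$.

We test with $k_l^{-2}\psi\cos\theta_l$, where $\psi\in C_c^\infty(\Omega)$. Subtracting its mean does not affect the equation. This function tends to zero in $H^1$, and its Laplacian is $-\psi\cos\theta_l+o(1)$. By (4.4), we get $m_l=\frac12a_l\partial_{e_l}w$.

Next, take a smooth $v\in V$ in (4.5). Terms containing only first derivatives of $w_\eta$ tend to zero. So do terms containing a second derivative in a direction orthogonal to $e_l'$, since that derivative can be integrated by parts without touching $\cos\theta_l$. In the remaining term we may thus replace $\partial_{e_l'}^2w_\eta$ with $\Delta w_\eta$. This gives

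$$\int(b^l\cdot\nabla w_\eta)v\to\int a_lm_l\,\partial_{e_l}v=\tfrac12\int a_l^2\,\partial_{e_l}w\,\partial_{e_l}v .$$

By (4.2), $(L^\delta+\Lambda)w=F$. Since $w_\eta\to w$ strongly in $H$ and the limit resolvent is compact, the resolvents converge in norm. □

**Theorem 4.2.** *One can choose $\eta=\eta(\delta)\le\delta$ so that, for small $\delta>0$, the operator $L_\delta:=L_b$ has the following properties. It has a spectral projection $\Pi_\delta$ of rank $N$, and $\Phi_\delta=\Pi_\delta\Phi$ is an isomorphism onto the range of $\Pi_\delta$. With $\pi_\delta=\Phi_\delta^{-1}\Pi_\delta$, we have:*

*(i) $L_\delta\Phi_\delta=-\delta\,\Phi_\delta M_\delta$, where $M_\delta\to M$ as $\delta\to0$;*

*(ii) $\pi_\delta\Delta\big((\Phi_\delta\xi)^3\big)\to-G^{-1}Q(\xi)$ as $\delta\to0$;*

*(iii) there are $K,\beta>0$, independent of $M$ and $\delta$, such that $\Phi_\delta:\mathbb R^N\to V$ and $\pi_\delta:H\to\mathbb R^N$ have norm at most $K$, and*

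$$\|e^{-tL_\delta}(I-\Pi_\delta)\|_{\mathcal L(V)}+t^{1/2}\|e^{-tL_\delta}(I-\Pi_\delta)\|_{\mathcal L(H,V)}\le Ke^{-\beta t}\qquad(t>0).$$

*Proof.* The operator $L^0$ is self-adjoint and nonnegative, with compact resolvent and kernel $\Phi\mathbb R^N$. Let $3\beta$ be its smallest positive eigenvalue. We have $L^\delta\to L^0$ in the norm resolvent sense. Hence the Riesz projections $\Pi^\delta$ of $L^\delta$ for the circle $|z|=\beta$ converge to the orthogonal projection onto the kernel.

Put $\Phi^\delta=\Pi^\delta\Phi$ and define $M^\delta$ by $L^\delta\Phi^\delta=-\delta\Phi^\delta M^\delta$. We test this identity with $\varphi_i$, for which $q(\cdot,\varphi_i)=0$. The functions $\Pi^\delta\varphi_j$ are bounded in $V$ and converge to $\varphi_j$ in $H^1$. Thus (4.1) gives $M^\delta\to M$.

Let $\Pi_\delta$ be the Riesz projection of $L_\delta$ for the same circle. By Lemma 4.1, we can choose $\eta$ so small that the resolvents of $L_\delta$ and $L^\delta$ at $-\Lambda$ differ by at most $\delta$, and that $|M_\delta-M^\delta|\le\delta$. This proves (i). It also shows that $L_\delta\to L^0$ in the norm resolvent sense.

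By (4.6), outside a fixed sector with vertex $-\Lambda$ and half-angle less than $\pi/2$, the resolvent $\mathsf R(z)=(L_\delta-z)^{-1}$ satisfies

$$|z+\Lambda|\,\|\mathsf R(z)\|_{\mathcal L(H)}+|z+\Lambda|^{1/2}\|\mathsf R(z)\|_{\mathcal L(H,V)}+\|\mathsf R(z)\|_{\mathcal L(V^*,V)}\le C.$$

The identity $(z+\Lambda)\mathsf R(z)=\mathsf R(z)(L_\delta+\Lambda)-I$ then bounds $|z+\Lambda|\,\|\mathsf R(z)\|_{\mathcal L(V)}$ as well.

The part of the sector where $\operatorname{Re}z\le2\beta$ and $|z|\ge\beta$ is compact. On it, $\mathsf R(z)$ is uniformly bounded in $\mathcal L(H)$ by resolvent convergence, and hence in $\mathcal L(H,V)$ by (4.6). The contour integrals for $\Pi_\delta$ and for the semigroup now give (iii).

Finally, the $i$-th component of $\pi_\delta$ is the $L^2$ product with a function $\varphi_{i,\delta}^*$ in the range of $\Pi_\delta^*$. The adjoint forms also satisfy (4.6). So $\varphi^*_{i,\delta}$ is bounded in $V$, and it converges weakly to $\sum_k(G^{-1})_{ik}\varphi_k$. Since $\Phi_\delta\xi\to\Phi\xi$ uniformly on $\overline\Omega$, we can pass to the limit in $\int(\Phi_\delta\xi)^3\Delta\varphi^*_{i,\delta}$. This proves (ii). □

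## 5. Global estimates

We now show that the velocities of Theorem 4.2 bring every weak solution close to the homogeneous state.

**Theorem 5.1.** *For every $\varrho>0$ there is $\varrho_1>0$ such that the following holds for small $\delta$.*

*(i) If $\|w(0)\|_V\le\varrho_1$, then $w(0)\in\mathcal R$ and $\|w(t)\|_V\le\varrho$ for all $t\ge0$.*

*(ii) Every weak solution of (2.2) satisfies $\|w(t_0)\|_V<\varrho_1$ at some time $t_0$.*

*In particular, $\mathcal R$ is open in $V$.*

*Proof.* **First a priori estimate.** We test with $w$. By (2.1) and a truncation of $g$, we have $-\int g(w)\Delta w\ge3g_3\int w^2|\nabla w|^2$. Therefore

$$\frac12\frac d{dt}\|w\|^2+\|\Delta w\|^2-\lambda\|\nabla w\|^2+3g_3\int w^2|\nabla w|^2\le0.\tag{5.1}$$

For $w$ of mean zero, $\|w\|^4\le C\int w^2|\nabla w|^2$. This follows from the compactness proof of Poincaré's inequality, applied to $w|w|$. Hence

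$$\frac d{dt}\|w\|^2+\|w\|_V^2+c\|w\|^4\le\lambda^2\|w\|^2.\tag{5.2}$$

Thus every solution eventually satisfies $\|w(t)\|\le R_0$, with $R_0$ independent of $\delta$.

**Second a priori estimate.** Suppose that $\|w(0)\|\le R_0$. By (5.1) and (5.2), $w$ is bounded in $L^\infty(0,1;H)\cap L^2(0,1;V)$, and $w\nabla w$ is bounded in $L^2(0,1;L^2)$.

Testing with $(-\Delta)^{-1}w$ and using (4.6), we bound $\int_0^1\!\int g(w)w$. Since $|g(r)|\le C+2g(r)r$, the function $g(w)$ is bounded in $L^1(0,1;L^1)$. By (2.2) and (4.6), $w'$ is then bounded in $L^1(0,1;(V\cap H^4)^*)$. These solutions therefore form a relatively compact set in $L^2(0,1;H^1)$, by [25, Cor. 4].

**Strict decrease.** Let $\varrho'\in(0,R_0)$. We claim that there is $c>0$ such that, for small $\delta$,

$$\varrho'\le\|w(0)\|\le R_0\quad\Longrightarrow\quad\|w(1)\|^2\le\|w(0)\|^2-c.\tag{5.3}$$

Otherwise there are $\delta_j\to0$ and solutions $w_j$ with $\varrho'\le\|w_j(0)\|\le R_0$ and $\|w_j(1)\|^2\ge\|w_j(0)\|^2-1/j$. Along a subsequence, $w_j\to w$ weakly in $L^2(0,1;V)$ and strongly in $L^2(0,1;H^1)$. We may also assume that $\Delta w_j\cos\theta_l\rightharpoonup m_l$ in $L^2(0,1;L^2)$.

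To identify $m_l$, let $\psi\in C_c^\infty(\Omega\times(0,1))$. Take $\chi\equiv1$ for $f_{\rm reg}$, and any $\chi\in C_c^\infty(-1,1)$ for $f_{\log}$. We test the equation for $w_j$ with

$$v_j=k_l^{-2}\,\psi\,\chi(w_j)\cos\theta_l .$$

We have $|\nabla v_j|\le C(\eta+\eta^2|\nabla w_j|)$. The terms of the equation behave as follows.

* By the chain rule, the time derivative contributes $-k_l^{-2}\iint\widehat\chi(w_j)\,\partial_t\psi\cos\theta_l$, where $\widehat\chi'=\chi$. This tends to zero, as does the term containing $\lambda$.
* The nonlinear term is $\iint g'(w_j)\nabla w_j\cdot\nabla v_j$. For $f_{\log}$ it tends to zero because $g'$ is bounded on $\operatorname{supp}\chi$. For $f_{\rm reg}$ it is at most $C\eta\iint|w_j|\,|w_j\nabla w_j|$, which also tends to zero.
* In $L^2(0,1;L^2)$ we have $\Delta v_j=-\psi\chi(w_j)\cos\theta_l+O(\eta)$. For $f_{\log}$ we use here that $\|\nabla w_j\|_{L^4}^2\le C\|w_j\|_\infty\|w_j\|_V\le C\|w_j\|_V$. Hence $\iint\Delta w_j\Delta v_j\to-\iint m_l\psi\chi(w)$.
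* By (4.4), the transport term tends to $\frac12\iint a_l\,\partial_{e_l}w\,\psi\chi(w)$, with $a_l$ taken at $\delta=0$.

It follows that $m_l=\frac12a_l\partial_{e_l}w$ almost everywhere, except possibly on $\{|w|=1\}$ in the logarithmic case. On that set, $\nabla w=0$ almost everywhere.

Expanding $\iint|\Delta w_j-\Delta w-2\sum_lm_l\cos\theta_l|^2\ge0$, we therefore obtain

$$\liminf_j\iint|\Delta w_j|^2\ge\iint\Big(|\Delta w|^2+2\sum_lm_l^2\Big)\ge\iint\Big(|\Delta w|^2+\tfrac12\sum_la_l^2|\partial_{e_l}w|^2\Big).$$

We integrate (5.1) and use (4.2) and Fatou's lemma. This gives

$$\int_0^1q(w)\,dt+3g_3\iint w^2|\nabla w|^2\le0.$$

Since $q\ge0$ and $w$ has mean zero, $w=0$. Along a subsequence, $\|w_j(t)\|\to0$ for almost every $t$. Then (5.2) gives $\|w_j(1)\|\to0$, a contradiction. This proves (5.3).

**Conclusion.** Let $\varrho'$ be small. By (5.2) and (5.3), every solution satisfies $\|w(t)\|\le e^{\lambda^2}\varrho'$ for large $t$. If $\|w(0)\|\le\varrho'$, this holds for all $t\ge0$. By (5.2), every unit interval in this range contains a time at which $\|w\|_V\le C\varrho'$.

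The semigroup bounds of Theorem 4.2 are uniform in $\delta$. So the contraction principle yields, from such a time on, a strong solution on an interval of length $2$ with $\|w\|_V\le C\varrho'$. By uniqueness it is the given weak solution.

Choosing $\varrho'$ in terms of $\varrho$ proves (i) for a suitable $\varrho_1$. A second, smaller choice of $\varrho'$ proves (ii). The openness of $\mathcal R$ follows from (i), (ii) and continuous dependence on finite time intervals. □

## 6. The long-time dynamics

Let $S$ be the unit sphere of $\mathbb R^n$, $n\ge2$. Our answer to (P) is the following.

**Theorem 6.1.** *Assume (A1). Let $X$ be a $C^1$ tangent vector field on $S$ with $X(-\omega)=-X(\omega)$, and let $\sigma>0$. There is $\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0]$, one can find*

* *a velocity $u$ satisfying (A2),*
* *an odd $C^1$ embedding $\iota:S\to\mathcal O$,*
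* *an odd tangent field $\widetilde X$ with $\|\widetilde X-X\|_{C^1}<\sigma$,*

*and constants $c_X,\gamma_X,C>0$ with the following properties.*

*(i) If $\omega'=c_X\widetilde X(\omega)$, then $\iota(\omega(\cdot))$ solves (1.1)–(1.2).*

*(ii) For every $\rho_0$ satisfying (A3), the solution is strong from some time on. Either $\rho(t)\to0$ in $V$, or there is an orbit $\omega$ as in (i) such that*

$$\|\rho(t)-\iota(\omega(t))\|_V=O(e^{-\gamma_Xt})\qquad\text{as }t\to\infty.\tag{6.1}$$

*(iii) If $\rho_0$ is close to $\iota(S)$ in $V$, then $\omega$ can be chosen so that the left-hand side of (6.1) is at most $Ce^{-\gamma_Xt}\operatorname{dist}_V(\rho_0,\iota(S))$ for all $t\ge0$.*

*(iv) The set $\mathcal R$ is open, and (6.1) holds for an open and dense subset of data in $\mathcal R$. For $f_{\rm reg}$, this subset is open and dense in $V$.*

The proof needs a finite-dimensional model and two further lemmas.

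We approximate $X$ by a polynomial field, take its odd tangential part, and multiply its terms by powers of $|\omega|^2$. We may thus assume that $X(\omega)=T\omega^{\otimes(2J+1)}$, with $T$ linear and $J\ge1$. Write

$$y=(y_0,\dots,y_J)\in\mathbb R^p:=\bigoplus_{j=0}^J(\mathbb R^n)^{\otimes(2j+1)}.$$

We define

$$E(y)=\tfrac14|y|^4-\tfrac12|y_0|^2+\tfrac12\sum_{j\ge1}|y_j|^2,\qquad F_\kappa=-\nabla E+\kappa\,\mathcal C,$$

where $\mathcal C(y)_0=0$ and $\mathcal C(y)_j=y_0\otimes y_0\otimes y_{j-1}$ for $j\ge1$. The field $F_\kappa$ vanishes on the sphere parametrized by

$$\jmath_\kappa(\omega)=\big((\kappa/2)^j(s_\kappa\omega)^{\otimes(2j+1)}\big)_{j=0}^J,\qquad\omega\in S,$$

where $s_\kappa>0$ is chosen so that $|\jmath_\kappa|=1$.

By Carathéodory's theorem, the unit sphere of $\mathbb R^p$ has a finite quadrature formula with positive weights that is exact up to degree six. Its nodes, suitably scaled and taken with both signs, give linear forms $l_0,\dots,l_N$ on $\mathbb R^p$ such that

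$$\sum_{j=0}^Nl_j=0,\qquad\sum_{j=0}^Nl_j(y)^4=|y|^4.$$

A cubic form that vanishes at all nodes is zero, because the integral of its square vanishes. By duality, the $l_j^3$ span all cubic forms. As $-l_0$ is among the $l_j$, so do the $l_j^3-l_0^3$.

We use this $N$ in Section 3 and put $Py=(l_1(y),\dots,l_N(y))$. Then $P$ is injective, and there is an $N\times p$ matrix $P_1$ such that

$$P^TQ^0(Py)=|y|^2y,\qquad P_1^TQ^0(Py)=-\mathcal C(y).$$

For small $\kappa\ge0$, define

$$\Gamma_\kappa=(P+\kappa P_1)^TG^0P,\qquad\pi=\Gamma_\kappa^{-1}(P+\kappa P_1)^TG^0,\qquad\mathcal K^0=-(G^0)^{-1}Q^0.$$

Note that $\Gamma_0$ is symmetric and positive definite, and that $\pi P=I$. Let $\Gamma^{00}$ be the block of $\Gamma_0$ corresponding to $y_0$. For $\kappa>0$, the last component of $\jmath_\kappa$ allows us to choose a linear map $T_\kappa$ with $T_\kappa\jmath_\kappa(\omega)=(\Gamma^{00}X(\omega),0,\dots,0)$. Our model is

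$$Y(y)=\Gamma_\kappa^{-1}\big(F_\kappa(y)+\tau T_\kappa y\big)=M_1y+\pi\mathcal K^0(Py),\qquad M_1=DY(0).\tag{6.2}$$

**Lemma 6.2.** *One can fix $\kappa,\tau>0$ so that the following holds.*

*(a) For some inner product $\langle\cdot,\cdot\rangle_*$ on $\mathbb R^N$ and some $c_0>0$, the projection $P\pi$ is orthogonal and $\langle\mathcal K^0(\xi),\xi\rangle_*\le-2c_0|\xi|_*^4$.*

*(b) The matrix $M_1$ is hyperbolic and has $n$ eigenvalues with positive real part.*

*(c) Let $R\ge2$, and let $\widetilde Y$ be odd and sufficiently close to $Y$ in $C^1(\{|y|\le R\})$. Then $\widetilde Y$ has an invariant sphere, parametrized by an odd $C^1$ embedding $\widetilde\jmath$ of $S$. The flow on it is $\omega'=\tau\widetilde X(\omega)$, with $\|\widetilde X-X\|_{C^1}<\sigma$. It attracts nearby orbits as in Theorem 2.2. Every forward orbit contained in $\{|y|\le R\}$ tends either to $0$ or to this sphere.*

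*Proof.* For $\kappa=0$, the projection $P\pi$ is orthogonal for the inner product given by $G^0$. Moreover, $\xi\cdot G^0\mathcal K^0(\xi)=-\sum_{j=0}^N\xi_j^4$. For small $\kappa$, keep this inner product on the range and on the kernel of $P\pi$, and declare the two orthogonal. The new inner product is close to the old one, which proves (a).

For $\kappa=\tau=0$, the model is $Y_0=-\Gamma_0^{-1}\nabla E$. The critical set of $E$ consists of the nondegenerate point $0$, of index $n$, and the nondegenerate minimal sphere $\jmath_0(S)$. This gives (b) when $\kappa$ and $\tau|T_\kappa|$ are small.

Theorem 2.2 applies to $Y_0$ and $\jmath_0(S)$. We parametrize the perturbed spheres by $\omega=y_0/|y_0|$. For odd fields they are symmetric, since they contain every invariant subset of $U$.

Let $U_1\subset U$ be a small sublevel set of $E$ around $\jmath_0(S)$. Outside $U_1$ we have $|\nabla E|\ge c(|y|+|y|^3)$. Hence $\nabla E\cdot Y\le-c|y|^2$ there, if $\kappa$ and $\tau|T_\kappa|$ are small. Since $\widetilde Y(0)=0$, the same inequality holds for $\widetilde Y$ on $\{|y|\le R\}\setminus U_1$. An orbit in $\{|y|\le R\}$ thus either enters $U_1$, or satisfies $\int_0^\infty|y|^2<\infty$ and tends to $0$.

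It remains to compute the flow on the sphere. For fixed $\kappa$, the invariant sphere of $Y$ is $\jmath_\kappa+\tau\jmath^1+o(\tau)$. The field induced on $S$ is $\tau X_\kappa+o(\tau)$ in $C^1$. The terms of order $\tau$ in the invariance equation give

$$\Gamma_\kappa D\jmath_\kappa X_\kappa=DF_\kappa(\jmath_\kappa)\,\jmath^1+T_\kappa\jmath_\kappa .$$

The component of $F_\kappa$ with index $0$ is $(1-|y|^2)y_0$. At $\jmath_\kappa(\omega)$, its derivative takes values parallel to $\omega$. Denoting by $\mathsf p_\omega$ the orthogonal projection onto $\omega^\perp$, we obtain

$$\mathsf p_\omega(\Gamma_\kappa D\jmath_\kappa X_\kappa)_0=\mathsf p_\omega\Gamma^{00}X .$$

As $\kappa\to0$, the operator acting on $X_\kappa$ converges in $C^1$ to $\mathsf p_\omega\Gamma^{00}$, which is invertible on $\omega^\perp$. Hence $X_\kappa\to X$ in $C^1$. We fix first $\kappa$ and then $\tau$. Part (c) now follows from the continuous dependence in Theorem 2.2. □

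The next lemma is a version of the Lyapunov–Perron construction (cf. [12]). We prove it because we need its constants. On $\mathbb R^p\times Z$ we use the norm $|y|+\|z\|_Z$.

**Lemma 6.3.** *Let $Z\subset Z_0$ be Hilbert spaces. Let $\mathcal T(s)$ be a strongly continuous semigroup on $Z$ that extends to bounded maps $Z_0\to Z$ for $s>0$. Let $F:\mathbb R^p\times Z\to\mathbb R^p$ and $\widehat F:\mathbb R^p\times Z\to Z_0$ be odd $C^2$ maps whose first and second derivatives are bounded by $C_0$. Put $\gamma=4C_0$, and assume for some $K_1\ge1$ that*

$$\|\mathcal T(s)\|_{\mathcal L(Z)}\le K_1e^{-2\gamma s},\qquad\varkappa:=C_0\int_0^\infty e^{2\gamma s}\|\mathcal T(s)\|_{\mathcal L(Z_0,Z)}\,ds\le\frac1{8K_1}.$$

*Then the system*

$$y'=F(y,z),\qquad z(s)=\mathcal T(s)z(0)+\int_0^s\mathcal T(s-s')\widehat F(y,z)\,ds'$$

*has an invariant graph $z=\mathcal Z(y)$, where $\mathcal Z$ is odd and $C^1$, with $\|D\mathcal Z\|\le2\varkappa$. For every solution there is a solution on the graph whose distance from it at time $s\ge0$ is at most $2K_1e^{-\gamma s}\|z(0)-\mathcal Z(y(0))\|_Z$.*

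*Proof.* Let $\mathcal B_\gamma$ be the space of continuous functions $W=(y,z)$ on $(-\infty,0]$ with finite norm $\sup_s e^{\gamma s}|W(s)|$. Given $y^0$, consider the equations

$$y(s)=y^0-\int_s^0F(W)\,ds',\qquad z(s)=\int_{-\infty}^s\mathcal T(s-s')\widehat F(W)\,ds'.$$

The right-hand side has Lipschitz constant at most $\frac14+\varkappa\le\frac12$, both on $\mathcal B_\gamma$ and on $\mathcal B_{2\gamma}$. Its fixed point in $\mathcal B_\gamma$ is an odd and $2$-Lipschitz function of $y^0$. Hence $\mathcal Z(y^0):=z(0)$ is odd and $2\varkappa$-Lipschitz. Its graph consists exactly of the points having a backward solution in $\mathcal B_\gamma$, so it is invariant.

The linearized equations are uniquely solvable in $\mathcal B_\gamma$. For an increment $h$ of $y^0$, the Taylor remainder solves them with a source of size $Ce^{-2\gamma s}|h|^2$. It is therefore $O(|h|^2)$ in $\mathcal B_{2\gamma}$, uniformly in $y^0$. Thus $\mathcal Z$ is $C^1$.

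Now let $W$ be a forward solution, and let $\overline W$ be the solution on the graph with $\bar y(s_1)=y(s_1)$. Put

$$m=\sup_{0\le s\le s_1}e^{\gamma s}|W(s)-\overline W(s)|,\qquad m_0=\|z(0)-\mathcal Z(y(0))\|_Z .$$

Integrating backward from $s_1$ gives $|y-\bar y|\le\frac14me^{-\gamma s}$. In particular, $\|z(0)-\bar z(0)\|_Z\le m_0+\frac12\varkappa m$. The equation for $z$ then yields

$$m\le\tfrac14m+K_1\big(m_0+\tfrac12\varkappa m\big)+\varkappa m\le K_1m_0+\tfrac12m .$$

We conclude by letting $s_1\to\infty$ along a sequence on which $\bar y(0)$ converges. □

**Lemma 6.4.** *Suppose that $\mathcal R$ is open, and let $w_*\in\mathcal O$ be a hyperbolic and unstable stationary solution of (2.2). Then the data in $\mathcal R$ whose solutions converge to $w_*$ in $V$ form a meagre set.*

*Proof.* The local stable manifold of $w_*$ is a $C^1$ submanifold of finite positive codimension [12, Ch. 5]. The set in question lies in the union of its preimages under the time-$m$ maps, $m\in\mathbb N$. If the derivatives of these maps have dense range in $V$, then each preimage is a submanifold of positive codimension, and the assertion follows.

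Let $\mathcal U(t,t')$ be the evolution operator of the linearized equation along a strong solution. After time reversal, solutions of the adjoint equation satisfy $\|v'+\Delta^2v\|\le C\|v\|_V$. By backward uniqueness [3], such a solution vanishes identically if it vanishes at the final time. Thus $\mathcal U(t,0)V$ is dense in $H$.

For $t<m$, the operator $\mathcal U(m,t)$ is bounded from $H$ to $V$. So the closure of $\mathcal U(m,0)V$ in $V$ contains $\mathcal U(m,t)V$. Since $\mathcal U(m,t)v\to v$ in $V$ as $t\to m$, this closure is all of $V$. □

*Proof of Theorem 6.1.* **Choice of the parameters.** Fix $\kappa$ and $\tau$ as in Lemma 6.2. Choose $C_1\ge0$ with $\langle PM_1\pi\xi,\xi\rangle_*\le C_1|\xi|_*^2$, and put $R_1^2=2(C_1+1)/c_0$. Choose $R\ge2$ so that

$$|\pi\xi|+|(I-P\pi)\xi|\le R-2\qquad\text{whenever }|\xi|_*\le R_1 .$$

With the notation of Theorem 3.2, let $\mathcal K=-c_*^{-1}G^{-1}Q$. We choose $\sigma_1$ so small that $\langle\mathcal K(\xi),\xi\rangle_*\le-\frac32c_0|\xi|_*^4$, and that $M_1y+\pi\mathcal K(Py)$ lies in the interior of the neighborhood of $Y$ given by Lemma 6.2(c). This determines $\lambda_0$, and hence $\varepsilon_0$.

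Fix $\varepsilon\le\varepsilon_0$. For a small $\vartheta>0$, to be chosen below, we apply Sections 4 and 5 with

$$M=PM_1\pi-\vartheta^{-1}(I-P\pi).$$

By Lemma 6.2(a), $\langle M\xi,\xi\rangle_*\le C_1|\xi|_*^2$. The parameter $\delta$ is chosen last, and the velocity is $u=\varepsilon^2b$. The constants below do not depend on $\vartheta$ or $\delta$.

Put $\alpha^2=\delta/(g_3c_*)$ and $s=\delta t$. We write $w=\alpha(\Phi_\delta\xi+z_2)$, with $\Pi_\delta z_2=0$. For strong solutions, (2.2) becomes

$$\xi'=M_\delta\xi+\pi_\delta\mathcal N_\delta(\Phi_\delta\xi+z_2),\qquad z_2'=-\delta^{-1}L_\delta z_2+(I-\Pi_\delta)\mathcal N_\delta(\Phi_\delta\xi+z_2),\tag{6.3}$$

where $\mathcal N_\delta(v)=(\alpha\delta)^{-1}\Delta g(\alpha v)$. By (2.1), $\mathcal N_\delta(v)\to c_*^{-1}\Delta(v^3)$ in $C^2$ on bounded subsets of $V$. If $\alpha\|v\|_V$ is small, the difference has $H$-norm at most $C\alpha^2\|v\|_V^5$. By Theorem 4.2(ii),

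$$\mathcal K_\delta(\xi):=c_*^{-1}\pi_\delta\Delta\big((\Phi_\delta\xi)^3\big)\to\mathcal K(\xi).$$

For small $\delta$ we thus have

$$\langle M_\delta\xi+\mathcal K_\delta(\xi),\xi\rangle_*\le(C_1+1)|\xi|_*^2-c_0|\xi|_*^4.\tag{6.4}$$

**An absorbing set.** By Theorem 5.1, every weak solution is eventually strong, with $\|w\|_V\le\varrho$. Here $\varrho$ is a small fixed number. Let

$$A_1=\limsup_{s\to\infty}|\xi|_*,\qquad A_2=\limsup_{s\to\infty}\|z_2\|_V .$$

Then $\delta(A_1+A_2)^2\le C\varrho^2$. The second equation of (6.3) and Theorem 4.2(iii) give $A_2\le C\delta(A_1+A_2)^3$. For small $\varrho$, it follows that

$$A_2\le C\delta A_1^3\le C\varrho^2A_1 .$$

Hence the nonlinear term in the first equation differs from $\mathcal K_\delta(\xi)$ by at most $C\varrho^2A_1^3+o(1)$ as $s\to\infty$. We evaluate (6.4) along times at which $|\xi|_*\to A_1$ and $\frac d{ds}|\xi|_*^2\to0$. This gives

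$$(c_0-C\varrho^2)A_1^4\le(C_1+1)A_1^2 .$$

Fixing $\varrho$ with $C\varrho^2\le c_0/2$, we conclude that $A_1\le R_1$ and $A_2\le C\delta$.

**Reduction.** Put $y=\pi\xi$, $z_1=(I-P\pi)\xi$ and $z=(z_1,z_2)$. By the previous step, every solution eventually satisfies $|y|+\|z\|\le R-1$. We multiply $\mathcal N_\delta$ by a smooth even cutoff of bounded support that equals $1$ where $|y|\le R$ and $\|z\|\le R$.

Since $\pi M=M_1\pi$ and $(I-P\pi)M=-\vartheta^{-1}(I-P\pi)$, the system (6.3) now has the form of Lemma 6.3, with

$$Z=\ker\pi\times(I-\Pi_\delta)V,\qquad Z_0=\ker\pi\times(I-\Pi_\delta)H,\qquad\mathcal T(s)=e^{-s/\vartheta}\oplus e^{-sL_\delta/\delta},$$

$$F=M_1y+\pi\big((M_\delta-M)\xi+\pi_\delta\mathcal N_\delta\big),$$

$$\widehat F=\Big((I-P\pi)\big((M_\delta-M)\xi+\pi_\delta\mathcal N_\delta\big),\ (I-\Pi_\delta)\mathcal N_\delta\Big).$$

The constants $C_0$ and $K_1$ are uniform, and Theorem 4.2(iii) gives $\varkappa\le C(\vartheta+\delta)$. So the lemma applies when $\vartheta$, and then $\delta$, are small.

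The reduced field $\widetilde Y(y)=F(y,\mathcal Z(y))$ is odd. In $C^1(\{|y|\le R\})$, it differs from $M_1y+\pi\mathcal K(Py)$ by at most $C\vartheta+o(1)$ as $\delta\to0$. We fix $\vartheta$ and $\delta$ so that Lemma 6.2(c) applies and $\|\mathcal Z(y)\|\le1$ for $|y|\le R$.

**Conclusion.** Define

$$\iota(\omega)=\alpha\big(\Phi_\delta(Py+z_1)+z_2\big),\qquad y=\widetilde\jmath(\omega),\quad(z_1,z_2)=\mathcal Z(y).$$

Then (i) holds with $c_X=\varepsilon^2\delta\tau$.

By Lemma 6.3, every solution is exponentially close to an orbit on the graph, and this orbit eventually stays in $\{|y|\le R\}$. Lemma 6.2(c) gives (ii). Combining the estimates of Lemma 6.3 and Theorem 2.2 gives (iii). These estimates also show that solutions starting near $\iota(S)$ never reach the region affected by the cutoff.

The set $\mathcal R$ is open by Theorem 5.1. By (iii) and continuous dependence, the data in $\mathcal R$ satisfying (6.1) form an open set. All other solutions converge to $0$.

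The eigenvalues of $M$ are those of $M_1$ together with $-1/\vartheta$. By Lemma 6.2(b) and Theorem 4.2, the equilibrium $0$ is hyperbolic and unstable for small $\delta$. Lemma 6.4 and Baire's theorem prove (iv). □

We finally remove the restriction to spheres.

**Corollary 6.5.** *Assume (A1). Let $X_0$ be a $C^1$ vector field on a closed connected smooth manifold $\mathcal M$, and let $\sigma>0$. For every sufficiently small $\varepsilon$ there are a velocity satisfying (A2) and a $C^1$ embedding $\iota_0:\mathcal M\to\mathcal O$ with the following properties.*

*(i) The manifolds $\iota_0(\mathcal M)$ and $-\iota_0(\mathcal M)$ are disjoint, invariant and asymptotically stable.*

*(ii) Up to a constant time factor, the dynamics on each of them is $\sigma$-close to $X_0$ in $C^1$.*

*(iii) For an open and dense set of data in $\mathcal R$, the solution converges exponentially to an orbit on one of them.*

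*Proof.* Embed $\mathcal M$ in an open hemisphere of $S$, with codimension at least two. The complement of a tubular neighborhood of its image in $S/\{\pm1\}$ is connected and has nonempty boundary. By [18, Thm. 8.1], there is therefore an even smooth function $h\ge0$ on $S$ with the following properties. It equals the squared distance from $\pm\mathcal M$ near these manifolds and is positive elsewhere. Its other critical points are nondegenerate, and none of them is a local minimum.

Extend $X_0$ to an odd $C^1$ field $X_1$ supported near $\pm\mathcal M$, and put $X=X_1-k\nabla h$. For large $k$, the manifolds $\pm\mathcal M$ are normally attracting. Moreover, $h$ decreases strictly along $X$ away from its critical points.

Apply Theorem 6.1 to $X$ with sufficiently high accuracy. By Theorem 2.2, the manifolds $\pm\mathcal M$ persist for $\widetilde X$. The other zeros of $X$ persist as hyperbolic unstable zeros. After composing $h$ with a diffeomorphism close to the identity that matches these zeros with its critical points, $h$ still decreases strictly along nonconstant orbits outside a small neighborhood of $\pm\mathcal M$. Hence every orbit of $\widetilde X$ tends to one of these zeros or to one of the two persisting manifolds.

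Assertions (i) and (ii), and the openness in (iii), now follow from Theorems 2.2 and 6.1.

Linearizing the estimate of Theorem 6.1(iii) at a stationary solution in $\iota(S)$ shows that the linearized semigroup decays exponentially modulo the tangent space of $\iota(S)$. So the finitely many zeros above give hyperbolic unstable stationary solutions of (2.2). Lemma 6.4, applied to them and to $0$, proves the density in (iii). □

**Remark 6.6.** Let $X_0$ generate the geodesic flow of a closed hyperbolic surface. By structural stability [15], both attractors in Corollary 6.5 carry flows that are orbit equivalent to this transitive Anosov flow. They have positive topological entropy. For the quartic potential, they attract an open and dense subset of the whole space $V$.

**Remark 6.7.** Some smallness of $\varepsilon$ is necessary. If $\lambda$ is less than the first positive Neumann eigenvalue, then (5.1) shows that all solutions decay, whatever the velocity. The oddness of $X$ reflects the symmetry $\rho\mapsto-\rho$ of the system.

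The velocities constructed here are strong and rapidly oscillating, and the realized states have small amplitude. We make no claim for weak stirring or for nonzero mean value. For $f_{\log}$, part (ii) of Theorem 6.1 covers all weak solutions, but the density assertions are proved only within $\mathcal R$.
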